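\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{C}P}
\def\II{\operatorname{II}}
\def\rk{\operatorname{rk}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{egg}{Example}

\begin{document}
\title{Smoothings of Austere Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-flat austere cone whose shape operators all have the same rank cannot be the asymptotic cone of a complete austere submanifold, in any codimension, unless their kernels are two-dimensional. Neither hypothesis can be dropped. We also prove that the Hoffman--Meeks half-space theorem holds for austere hypersurfaces of every dimension.
\end{abstract}

\maketitle

\section{Introduction}
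A submanifold of Euclidean space or of a sphere is {\em austere} if the spectrum of each of its shape operators, counted with multiplicity, is invariant under change of sign. The notion is due to Harvey and Lawson \cite{HL}, who found that it characterizes the submanifolds of $\R^N$ with special Lagrangian conormal bundle. Minimal surfaces and complex submanifolds are austere, and so are the cones over focal sets of isoparametric hypersurfaces. The local classification was begun by Bryant \cite{Br}.

Recent work shows that austere hypersurfaces are globally more rigid than minimal ones. Non-flat entire minimal graphs exist over $\R^n$ for $n\ge 8$ \cite{BDG}, but Cui and Sun \cite{CS} and Ge, Jia and Zhou \cite{GJZ} proved that entire austere graphs of codimension one are flat in all dimensions. Ge and Luo \cite{GL} extended this to graphs with flat normal bundle. On the other hand, there are non-flat area-minimizing austere {\em cones}, such as the Simons cone. An area-minimizing hypercone with an isolated singularity is always asymptotic to smooth complete minimal hypersurfaces \cite{HS}, and Cui and Sun raise the question of whether the austere condition can survive a smoothing. Their results exclude positive Jacobi fields that preserve austerity to first order, and hence the one-sided smoothings of \cite{HS}. They do not apply to smoothings that cross the cone, or to higher codimension.

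In this paper we settle the smoothing question, in any codimension, for cones whose shape operators in all nonzero normal directions have kernels of one fixed dimension $d\neq 2$. Unless such a cone is flat, no complete austere submanifold has even one end asymptotic to it. This covers every area-minimizing cone over an isoparametric hypersurface. No minimizing property, symmetry or rate of convergence is assumed.

The paper is arranged as follows.
\begin{itemize}
\item
In section \ref{gausect} we describe the fibers of the Gauss map of the unit normal bundle, and show that a non-flat complete austere submanifold cannot carry a compact transverse family of such fibers (Prop. \ref{nocompact}).
\item
In section \ref{conesect} we show that for $d\ne2$ the rank of the shape operators cannot increase when the cone is smoothed, and we deduce the main result (Theorem \ref{mainthm}). Examples show that it fails if $d=2$, and also if the rank is allowed to vary.
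\item
In section \ref{hypsect} we specialize to hypersurfaces. We obtain an obstruction that needs no hypothesis on the rank (Prop. \ref{oddprop}), a Bernstein-type result for area-minimizers (Corollary \ref{mincor}), and a half-space theorem with sharp growth rate (Theorem \ref{halfthm}).
\end{itemize}
These results fall short of showing that every smooth area-minimizing austere hypersurface is flat. We do not treat tangent cones with non-isolated singularities. Among hypercones with isolated singularity, we leave open those whose two sides are exchanged by $x\mapsto -x$ and whose link has nullity either non-constant or equal to one.

We first fix some conventions.
\begin{enumerate}
\item
Submanifolds are smooth, connected, immersed and without boundary, and $x:M^n\to\R^N$ denotes the immersion, with $2\le n<N$. Shape operators are defined by $\langle A_\xi v,w\rangle=\langle\II(v,w),\xi\rangle$. An austere submanifold is minimal, hence real-analytic \cite{Mo}. Each of its shape operators has equally many positive and negative eigenvalues, and so has even rank.

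\medskip
\item
Given a closed submanifold $L^{n-1}$ of $S^{N-1}$, the cone $C$ with link $L$ is the immersion $(\rho,\theta)\mapsto\rho\theta$ of $(0,\infty)\times L$. We say that $M$ has an {\em end asymptotic to} $C$ if there is a diffeomorphism $\sigma$ from some $(R_0,\infty)\times L$ onto an open subset of $M$ such that, in the metric of the cone,
\begin{equation}\label{asym}
|\nabla^j(x\circ\sigma-\rho\theta)|=o(\rho^{1-j}),\qquad j=0,1,2,
\end{equation}
uniformly in $\theta$ as $\rho\to\infty$. If $M$ is austere, then passing to the limit shows that $C$ and $L$ are austere.

\medskip
\item
Several steps are modeled on complex geometry. Lemma \ref{linear} is the classical linearity of contact loci (see \cite{FP}), the index count in Prop. \ref{nocompact} is that of Andreotti and Frankel \cite{AF}, and Lemma \ref{hartogs} takes the place of Hartogs' theorem. The proof of Theorem \ref{halfthm} adapts the catenoid barrier of Hoffman and Meeks \cite{HM}.
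\end{enumerate}

\section{The Gauss Map of the Normal Bundle}\label{gausect}
Let $UM$ be the unit normal bundle of $M$, which has dimension $N-1$, and let $G:UM\to S^{N-1}$ be the Gauss map $G(p,\xi)=\xi$. Split the tangent space to $UM$ using the normal connection. Then $dG$ is the identity on vertical vectors, and takes the horizontal lift of $v\in T_pM$ to $-A_\xi v$. Thus $(x,G):UM\to\R^N\times S^{N-1}$ is an immersion, $\ker dG$ is the horizontal lift of
$$K_{(p,\xi)}:=\ker A_\xi\subset T_pM,$$
and
\begin{equation}\label{rankG}
\rk dG=N-1-\dim K_{(p,\xi)}.
\end{equation}
We identify $T_pM$ with its image in $\R^N$.

\begin{lemma}\label{linear}
Suppose that $\dim K$ has the constant value $d$ near $y=(p,\xi)\in UM$.
\begin{enumerate}
\item[(a)] Near $y$, the map $x$ takes the fiber $G^{-1}(\xi)$ diffeomorphically onto an open subset of the affine space $x(p)+K_y$.
\item[(b)] If $M$ is also complete and minimal, then for every $t\in K_y$ we have $x(\exp_pt)=x(p)+t$, and $\xi$ is normal to $M$ at $\exp_pt$.
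\end{enumerate}
\end{lemma}
\begin{proof}
Near $y$, $G$ is a submersion with connected fibers onto a submanifold $B\subset S^{N-1}$ of dimension $N-1-d$. The function $\langle x,G\rangle$ has differential $\langle x,dG\rangle$, so it equals $h\circ G$ for a function $h$ on $B$. On the fiber over $\xi$ we therefore have
$$\langle x,\xi\rangle=h(\xi),\qquad \langle x,w\rangle=dh(w)\quad\text{for all }w\in T_\xi B.$$
These equations define an affine space of dimension $d$. The fiber also has dimension $d$, and $x$ immerses it with tangent space $K_y$ at $y$. This proves (a).

A curve in $M$ whose image is a straight line traversed at constant speed is a geodesic, so (b) holds for small $t$. Both assertions in (b) are real-analytic identities in $t\in K_y$, and so they hold for all $t$.
\end{proof}

\begin{prop}\label{nocompact}
Let $M$ be complete and austere, with $\rk A_\eta\le 2r$ for every normal vector $\eta$. Suppose that $Y\subset UM$ is a nonempty compact submanifold without boundary, that $\rk A_\xi=2r$ along $Y$, and that $TY+\ker dG=T(UM)$ along $Y$. Then $r=0$.
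\end{prop}
\begin{proof}
Let $d=n-2r$. Since the rank is maximal along $Y$, it is constant near $Y$, and the spaces $K_y$ form a vector bundle $K\to Y$ of rank $d$. By Lemma \ref{linear}(b) there is a smooth map
$$\Theta:K\to UM,\qquad \Theta\big((p,\xi),t\big)=(\exp_pt,\ \xi),$$
whose composition with $(x,G)$ is $\big((p,\xi),t\big)\mapsto(x(p)+t,\ \xi)$. By \eqref{rankG} and transversality, the second component has rank $N-1-d$. Varying $t$ gives $d$ further independent directions. Hence $\Theta$ has rank $N-1$ at {\em every} point, and its projection $\Psi:K\to M$ is a submersion.

Let $\phi=\frac12|x|^2$. On the fiber of $K$ over $y=(p,\xi)$ we have $\phi\circ\Psi=\frac12|x(p)+t|^2$, which has a unique minimum point $s(y)$. This defines a smooth section $s$ of $K$. Choose $y_0\in Y$ maximizing $\phi\circ\Psi\circ s$. Then $s(y_0)$ is a critical point of $\phi\circ\Psi$. The Hessian there is negative semidefinite on the tangent space to $s(Y)$, which has codimension $d$, so it has at most $d$ positive eigenvalues. Because $\Psi$ is a submersion, $q=\Psi(s(y_0))$ is a critical point of $\phi$, and the Hessian of $\phi$ at $q$ also has at most $d$ positive eigenvalues.

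On the other hand, $\eta=x(q)$ is normal to $M$ at $q$, and this Hessian equals $I+A_\eta$. By austerity, $A_\eta$ has at most $r$ negative eigenvalues. So $I+A_\eta$ has at least $n-r=d+r$ positive eigenvalues, and $r=0$.
\end{proof}

\section{Austere Submanifolds with a Conical End}\label{conesect}
In this section, $M$ is an austere submanifold with an end asymptotic to the cone $C$ over $L$. We assume that the shape operators of $L$ in all nonzero normal directions have the same rank, necessarily an even number $2r$. The shape operators of $C$ are those of $L$, divided by $\rho$ and extended by zero in the radial direction. Their kernels therefore have dimension
$$d=n-2r\ge1.$$
To apply Prop. \ref{nocompact} we need the following:

\begin{prop}\label{rankprop}
If $d\ne2$, then every shape operator of $M$ has rank at most $2r$.
\end{prop}

When $d=1$ this is immediate, since the rank is even and $n=2r+1$. We assume $d\ge3$ in the next two subsections.

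\subsection{Reduction to a Function on a Ruling}
Let $F$ be a component of a fiber of the Gauss map of the unit normal bundle $UL$ of $L$ in $S^{N-1}$, lying over the vector $\xi$. This map has constant rank, so $F$ is a closed manifold of dimension $d-1$. By Lemma \ref{linear}(a), applied to the cone, the kernel of $A_\xi$ is a fixed linear subspace $K\subset\R^N$ along $(0,\infty)\times F$. It contains the position vector, and $F$ maps to the unit sphere of $K$ by a local diffeomorphism. As $d\ge3$, this map is a diffeomorphism. We may thus use $t=\rho\theta\in K\setminus\{0\}$ as a coordinate on $(0,\infty)\times F$. Along this set, the tangent space to $C$ is an orthogonal sum $K\oplus H$, where $A_\xi$ preserves $H$ and has signature $(r,r)$ on it.

Let $\pi$ be the orthogonal projection of $\R^N$ onto $K$. For $|t|$ large, we look for $p\in M$ and $a\in K$ such that
\begin{equation}\label{crit}
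\pi(x(p))=t,\qquad \eta:=\xi-a\ \text{ is normal to $M$ at $p$}.
\end{equation}
If $M$ is replaced by $C$, these equations are solved by $p=(\rho,\theta)$ and $a=0$. The linearized equations there are $\pi(\dot p)=0$ and $A_\xi\dot p=\dot a$. The first says that $\dot p\in H$. Then $\dot a\in H\cap K=0$, and so $\dot p=0$. Thus the solution is nondegenerate.

After dilating by $1/\rho$, \eqref{asym} says that the equations for $M$ converge in $C^1$ to those for $C$. The inverse function theorem now gives a radius $R$ such that for $\rho>R$ the system \eqref{crit} has exactly one solution $(p,a)$ in a fixed rescaled neighborhood of $(\sigma(\rho,\theta),0)$. This solution approaches the center of the neighborhood as $\rho\to\infty$, and it depends smoothly on $(\rho,\theta,\xi)$. Since $UL$ is compact, one $R$ serves for all $(\theta,\xi)\in UL$.

Keeping $F$ fixed, we write the solution as $p(t)$, $a(t)$, and define
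$$f(t)=\langle x(p(t)),\xi\rangle,\qquad t\in K,\quad|t|>R.$$
For $v\in K$, \eqref{crit} gives $\pi(dp(v))=v$ and $df(v)=\langle dp(v),a\rangle=\langle v,a\rangle$. Hence
\begin{equation}\label{gradf}
\nabla f=a\to0\quad\text{as }|t|\to\infty.
\end{equation}

\subsection{Computing the Hessian}
Let $Q=\langle\II,\eta\rangle$ at $p=p(t)$. Differentiating the condition that $\eta=\xi-\nabla f$ is normal gives
\begin{equation}\label{Qf}
Q(dp(v),w)=D^2f(v,\pi w),\qquad v\in K,\quad w\in T_pM.
\end{equation}
Let $H'=T_pM\cap K^\perp$. By \eqref{Qf}, the isomorphism
$$P:H'\oplus K\to T_pM,\qquad P(w,v)=w+dp(v)$$
satisfies
\begin{equation}\label{split}
P^*Q=Q|_{H'}\oplus D^2f.
\end{equation}
As $|t|\to\infty$, the spaces $T_pM$ and $H'$ approach $K\oplus H$ and $H$, and $|t|Q$ approaches the second fundamental form of $C$ at $t/|t|$ in the direction $\xi$. In particular, for some $c>0$ and all large $|t|$, the form $|t|Q|_{H'}$ has $r$ eigenvalues above $c$ and $r$ below $-c$. The space $dp(K)$ is the $Q$-orthogonal complement of $H'$, so it approaches $K$. Since $\pi\circ dp$ is the identity, it follows that the singular values of $P$ tend to $1$, and that
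\begin{equation}\label{hessdecay}
|t|\,|D^2f|\to0.
\end{equation}
All of these limits are uniform over $UL$, and we enlarge $R$ accordingly.

Let $\kappa_1\ge\dots\ge\kappa_n$ be the eigenvalues of $Q$, and $\mu_1\ge\dots\ge\mu_d$ those of $D^2f$. The $\mu_i$ are the middle $d$ eigenvalues of the right-hand side of \eqref{split}. By the min-max principle, pulling back by $P$ multiplies each ordered eigenvalue by a factor lying between the squares of the extreme singular values of $P$. Therefore
$$\mu_i=(1+o(1))\,\kappa_{r+i},\qquad 1\le i\le d.$$
Austerity of $M$ gives $\kappa_{r+i}=-\kappa_{r+d+1-i}$. We conclude that
\begin{equation}\label{balanced}
D^2f\text{ has at most $d/2$ eigenvalues of each sign,}
\end{equation}
and that
\begin{equation}\label{almostharm}
|\Delta f|\le\eps(t)\,|D^2f|,\qquad\text{where $\eps(t)\to0$ as $|t|\to\infty$.}
\end{equation}
(An infinitesimal version of this computation, for hypersurfaces, is Lemma 2.1 of \cite{CS}.) The error in \eqref{almostharm} is proportional to $D^2f$ itself, which is why no rate of convergence is needed in \eqref{asym}.

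\begin{lemma}\label{hartogs}
Let $d\ge3$. A smooth function $f$ on $\{t\in\R^d:|t|>R\}$ with $\nabla f\to0$ at infinity, and which satisfies \eqref{hessdecay}, \eqref{balanced} and \eqref{almostharm}, is constant.
\end{lemma}

The proof is given at the end of this section.

\begin{proof}[Proof of Prop. \ref{rankprop}]
By Lemma \ref{hartogs} and \eqref{gradf}, $a=0$. So $\xi$ itself is normal to $M$ at $p(t)$, and \eqref{split} shows that $A_\xi$ has rank $2r$ there. Letting $F$ vary, we obtain a continuous map
$$(R,\infty)\times UL\to UM,\qquad(\rho,\theta,\xi)\mapsto(p,\xi)$$
between manifolds of dimension $N-1$. This map is locally injective. Indeed, on a small neighborhood in which the fibers of the Gauss map of $C$ are connected, $\xi$ determines $K$, and then $\rho\theta=\pi(x(p))$. By invariance of domain, the image is open.

Thus $\rk A_\eta\le2r$ on a nonempty open subset of the normal bundle of $M$. This inequality is expressed by the vanishing of real-analytic functions, and the normal bundle is connected. Hence it holds everywhere.
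\end{proof}

\subsection{The Rigidity Theorem}
We can now combine the two propositions.

\begin{thm}\label{mainthm}
Let $C\subset\R^N$ be the cone over a closed submanifold of $S^{N-1}$. Suppose that the shape operators of $C$ in all nonzero normal directions have kernels of the same dimension $d$, and that $d\ne2$. If a complete austere submanifold $M\subset\R^N$ has an end asymptotic to $C$, then $M$ is an affine subspace, and $C$ is flat.
\end{thm}
\begin{proof}
By Prop. \ref{rankprop}, all shape operators of $M$ have rank at most $2r=n-d$. Let $Y$ be the part of $UM$ lying over $\sigma(\{\rho\}\times L)$, a compact hypersurface in $UM$. When $\rho$ is large, \eqref{asym} shows that the shape operators along $Y$ have rank at least $2r$, hence exactly $2r$. Their kernels are then close to those of the cone, which contain the radial direction, so $\ker dG$ is transverse to $Y$. Prop. \ref{nocompact} gives $r=0$. Thus $M$ and $C$ are totally geodesic.
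\end{proof}

To apply this we use the following facts, due to Cartan and M\"unzner (see \cite[Ch. 3]{CR}). An isoparametric hypersurface of a sphere has $g\in\{1,2,3,4,6\}$ distinct principal curvatures. If $g=3$, they have a common multiplicity $m\in\{1,2,4,8\}$. On a focal submanifold of codimension $m+1$ in the sphere, the shape operator in any unit normal direction has eigenvalues $\cot(j\pi/g)$ for $1\le j<g$, with fixed multiplicities. Zero occurs among these only for even $g$, and for $g=4,6$ it has multiplicity $m$.

\begin{cor}\label{isocor}
Let $L\subset S^{N-1}$ be closed and not totally geodesic. Suppose that $L$ is either
\begin{enumerate}
\item[(a)] an isoparametric hypersurface, other than one in $S^4$ with three principal curvatures, or
\item[(b)] a focal submanifold of an isoparametric hypersurface, where $g=3$ or $L$ has codimension at least three.
\end{enumerate}
Then no complete austere submanifold of $\R^N$ has an end asymptotic to the cone over $L$.
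\end{cor}
\begin{proof}
In both cases the rank is constant, and $d-1$ is the multiplicity of zero as a principal curvature of $L$. In case (b) this is $0$ or $m\ge2$. In case (a) we may assume that $L$ is austere, so that its set of principal curvatures is symmetric about zero. The multiplicity of zero is then $0$ if $g$ is even, and $m\ge2$ if $g=3$.
\end{proof}

The first two examples below show that the hypotheses of Theorem \ref{mainthm} are needed.

\begin{egg}
For $r\ge1$, the quadric $\{\sum z_j^2=1\}\subset\C^{r+2}$ is complete and austere, and is asymptotic to the cone $\{\sum z_j^2=0\}$. The shape operators of this cone have real rank $2r$ in every nonzero normal direction, so $d=2$. The link is a focal submanifold of codimension two with $g=4$. Hence the restriction in Corollary \ref{isocor}(b) cannot be removed either.
\end{egg}

\begin{egg}
For $m\ge3$, let $X$ be a smooth hyperplane section of the Segre variety $\CP^1\times\CP^m\subset\CP^{2m+1}$. Its complement in the Segre variety is a complete complex submanifold of $\C^{2m+1}$, of complex dimension $m+1$, asymptotic to the cone over $X$. This cone is ruled by complex linear spaces of complex codimension one. So its shape operators have real rank at most $4$, and kernels of dimension at least $2m-2\ge4$. It is therefore not enough to assume that all the kernels have dimension greater than two.
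\end{egg}

\begin{egg}
When $L$ is a great sphere we have $d=n$. So for $n\ge3$, a complete austere submanifold with one end asymptotic to an $n$-plane is an $n$-plane. The catenoid shows that this is false for $n=2$, and the higher-dimensional catenoids show that it is false for minimal submanifolds.
\end{egg}

\begin{proof}[Proof of Lemma \ref{hartogs}]
We first show that $f$ has a limit at infinity. Fix exponents $1<p<d/2$ and $d<q<\infty$. By the Calder\'on--Zygmund theorem \cite{St}, the operator $T=D^2\Delta^{-1}$ is bounded on both $L^p(\R^d)$ and $L^q(\R^d)$. Let $g$ be a smooth function on $\R^d$ which equals $f$ outside a ball, and let $u=\Delta g$. By \eqref{hessdecay}, $D^2g\in L^q$. The entries of $D^2g-Tu$ are harmonic and lie in $L^q$, so $D^2g=Tu$.

For a large radius $R_1$, let $B=u\,D^2g/|D^2g|^2$ at points where $|t|>R_1$ and $D^2g\ne0$, and let $B=0$ elsewhere. Then
$$u=\langle B,Tu\rangle+u_0,$$
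where $u_0$ is bounded with compact support. By \eqref{almostharm}, we can choose $R_1$ so that $v\mapsto\langle B,Tv\rangle$ has norm less than one on both $L^p$ and $L^q$. The Neumann series for this equation converges to $u$ in $L^q$, and it also converges in $L^p$. Hence $u\in L^p\cap L^q$.

Let $\Gamma$ be the fundamental solution of the Laplacian, a multiple of $|t|^{2-d}$. The conjugate exponents satisfy $q'<d/(d-2)<p'$, so $\Gamma$ lies in $L^{q'}$ on the unit ball and in $L^{p'}$ outside it. Thus $\Gamma*u$ is continuous and tends to zero at infinity. The function $g-\Gamma*u$ is harmonic on $\R^d$ and is $o(|t|)$, so it equals a constant $c$. Therefore $f\to c$ at infinity.

Now suppose that $f(t_0)>c$ for some $t_0$ with $|t_0|>R$. The hyperplane $\Pi=t_0+t_0^\perp$ lies in the domain of $f$. On the boundary of a large ball in $\Pi$ centered at $t_0$ we have $f<f(t_0)$. So for small $\delta>0$, the restriction of $f+\delta|t-t_0|^2$ to $\Pi$ has a local maximum. At that point $D^2f$ is negative definite on $t_0^\perp$. Since $d-1>d/2$, this contradicts \eqref{balanced}. The same argument applies to $-f$, and so $f\equiv c$.
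\end{proof}

\section{Austere Hypersurfaces}\label{hypsect}
We now take $N=n+1$. Here there is an obstruction to smoothing that holds whatever the rank.

\begin{prop}\label{oddprop}
Let $L\subset S^n$ be a closed embedded hypersurface. Let $M\subset\R^{n+1}$ be a properly embedded austere hypersurface which, outside a compact set, is a single end asymptotic to the cone over $L$. Then the antipodal map preserves $L$ and exchanges the two components of $S^n\setminus L$.
\end{prop}
\begin{proof}
Let $\nu_L$ be a unit normal field on $L$, and let $\nu$ be the unit normal field on $M$ which approaches $\nu_L$ at infinity. It suffices to show that
\begin{equation}\label{odd}
-\theta\in L\quad\text{and}\quad\nu_L(-\theta)=\nu_L(\theta)
\end{equation}
for all $\theta\in L$, since the differential of the antipodal map then takes $\nu_L$ to $-\nu_L$. As $L$ is austere and hence analytic, the set where its shape operator has maximal rank is open and dense. By continuity we may assume that $\theta$ lies in this set.

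First suppose that the maximal rank is less than $n-1$. By Lemma \ref{linear}(a), applied to the cone, $L$ contains an arc of a great circle through $\theta$ along which $\nu_L$ is constant. By analyticity the same holds for the whole circle, which gives \eqref{odd}.

Otherwise $n-1$ is even. The shape operator of $M$ then has rank at most $n-1$ everywhere, and exactly $n-1$ near $p=\sigma(\rho,\theta)$ for large $\rho$. Its kernel at $p$ is spanned by a unit vector $\theta_\rho$, which tends to $\theta$ as $\rho\to\infty$. By Lemma \ref{linear}(b), $M$ contains the whole line $x(p)+\R\theta_\rho$, and $\nu$ is constant along it. Following this line to infinity in both directions shows that $\pm\theta_\rho\in L$ and $\nu_L(\pm\theta_\rho)=\nu(p)$. Letting $\rho\to\infty$ gives \eqref{odd}.
\end{proof}

\begin{cor}\label{mincor}
Let $M\subset\R^{n+1}$ be a smooth area-minimizing boundary which is austere. Suppose that some tangent cone of $M$ at infinity has a smooth link $L$. Then $M$ is a hyperplane, provided that $L$ is isoparametric or that the kernel of its shape operator has constant dimension different from one. In all cases, the antipodal map exchanges the two sides of $L$.
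\end{cor}
\begin{proof}
The tangent cone is an area-minimizing boundary of multiplicity one, and $L$ is connected by Frankel's theorem. A theorem of Simon \cite{Si1,Si2} states that a multiplicity one tangent cone at infinity with smooth link is unique, and that outside a compact set $M$ is a graph over it satisfying \eqref{asym}. We may therefore apply Theorem \ref{mainthm}, Corollary \ref{isocor} and Prop. \ref{oddprop}. The exceptional links, great circles and Cartan's hypersurface in $S^4$, occur only for $n=2$ and $n=4$. In those dimensions all area-minimizing boundaries are hyperplanes \cite{Ss}.
\end{proof}

Finally, we consider a condition at infinity that involves no cone. Hoffman and Meeks \cite{HM} proved that a properly immersed minimal surface in a half-space of $\R^3$ is a plane. This fails for minimal hypersurfaces of dimension $n\ge3$, where the catenoid lies between two parallel hyperplanes. Austerity restores it.

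\begin{thm}\label{halfthm}
Let $M\subset\R^{n+1}$ be a properly immersed austere hypersurface. Suppose that for every $\delta>0$ the function $x_{n+1}+\delta\log(2+|x|)$ is bounded below on $M$. Then $M$ is a horizontal hyperplane. In particular, the convex hull of a non-flat properly immersed austere hypersurface is all of $\R^{n+1}$.
\end{thm}
\begin{proof}
Let $s=(x_1^2+\dots+x_n^2)^{1/2}$. For $0<\eps\le\frac13$, define
$$F=x_{n+1}+\eps\psi(s),\qquad\psi(s)=\log s+1-\frac1s.$$
We claim that $F|_M$ has no local minimum where $s>1$. At such a minimum $\nabla F$ would be normal to $M$, and the second derivative test would give
\begin{equation}\label{second}
\langle\II,\nabla F\rangle\ge-D^2F\big|_{T_pM}.
\end{equation}
Here $T_pM$ is spanned by the $n-1$ horizontal directions tangent to the level set of $s$, together with $\partial_s-\eps\psi'\partial_{n+1}$. The right-hand side of \eqref{second} is diagonal with respect to this splitting, with eigenvalues
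$$-\frac{\eps\psi'}{s}\quad(n-1\text{ times})\qquad\text{and}\qquad\frac{-\eps\psi''}{1+\eps^2\psi'^2}.$$
The sum of the largest and the smallest of these has the sign of
$$-\psi''-\frac{\psi'}{s}\,(1+\eps^2\psi'^2)=\frac1{s^3}-\frac{\eps^2(1+1/s)^3}{s^4}\ge\frac{1-8\eps^2}{s^3}>0.$$
The extreme eigenvalues are monotone functions of a quadratic form. So by \eqref{second}, the largest and smallest eigenvalues of $\langle\II,\nabla F\rangle$ also have positive sum. This contradicts austerity, and proves the claim.

The growth hypothesis and properness imply that $F$ is proper and bounded below on $M\cap\{s\ge1\}$. If this set is nonempty, $F$ attains its minimum on it, and by the claim it does so where $s=1$. In any case $M\cap\{s\le1\}$ is nonempty. The function $x_{n+1}$ is proper and bounded below there, so it attains a minimum value $m$. Since $\psi(1)=0$, we have
$$x_{n+1}+\eps\psi(s)\ge m\quad\text{on }M\cap\{s\ge1\}.$$
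Letting $\eps\to0$ shows that $m$ is the minimum of $x_{n+1}$ on all of $M$. As $x_{n+1}$ is harmonic on $M$, it is constant.
\end{proof}

The product of a catenoid in $\R^3$ with $\R^{n-2}$ is austere and has logarithmically growing height. So the growth rate in Theorem \ref{halfthm} is optimal in every dimension.

\end{document}
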